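# Fixed points of branching Brownian motion with rank-dependent interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the fixed points of branching Brownian motion when the drifts and branching rates of finitely many leading particles depend arbitrarily on their ranks. Seen from its leader, the system has exactly one extremal stationary law for each speed $v\ge v_*$, and no others. No growth assumption is needed, and we find the exact domain of attraction of each law. With drift $\lambda>v_*$ there is a fixed point, unique up to a random shift. With drift $v_*$ there is none if the interaction raises $v_*$ above $\sqrt2$. As a by-product, the stationary $N$-particle branching Brownian motion seen from its tip converges to the extremal process seen from its tip.

## 1. Introduction

### 1.1. The setup and the goal.

Rank particles on $\mathbb R$ from right to left. Fix an integer $m\ge1$, real numbers $g_k$ and rates $b_k>0$, subject only to
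$$g_k=0\quad\text{and}\quad b_k=1\qquad\text{for }k>m.$$
We study the system in which the particle of current rank $k$ moves as a Brownian motion with drift $g_k$ and splits in two at rate $b_k$. The choice $g\equiv0$, $b\equiv1$ is ordinary branching Brownian motion (BBM), which we call the *free* system.

The fixed points of the free system with drift $-\lambda$ were classified by Kabluchko [Ka] for $\lambda>\sqrt2$ and finite intensity, and by Chen, Garban and Shekhar [CGS1] for $\lambda=\sqrt2$ and configurations with a top particle. Chen, Chowdhury, Shekhar and Zhu [CCSZ] removed both assumptions. Domains of attraction are described in [CGS2, CCSZ]. The problem modulo translations, in the spirit of Ruzmaikina and Aizenman [RA], is raised in [CGS1].

These results on BBM rest on the independence of different families, which gives access to the F-KPP equation. Our goal is a classification without this independence. The interaction above acts on the particles that lead the front, may be arbitrarily strong, and can change the speed of the front.

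Rank-dependent models have been studied in two other directions. Without branching, the gaps have explicit product-form invariant laws [PP, ST]. Banerjee and Budhiraja proved that these are extremal [BB2] and gave sufficient conditions for time-averaged convergence in the Atlas model [BB1]. With branching, [GS, Me] study large finite systems with selection. For the infinite branching system we know no formula for an invariant law, and even existence has to be proved.

A *configuration* is a nonincreasing sequence $x=(x_k)_{k\ge1}$ in $[-\infty,\infty)$ with $x_1$ finite. Entries equal to $-\infty$ are absent particles. The *gaps* are $z_k=x_k-x_{k+1}$, with $z_k=\infty$ if $x_{k+1}=-\infty$. The *noise* consists of independent standard Brownian motions $B_k$ and Poisson clocks $P_k$ of rates $b_k$, relative to some filtration.

A *solution* is an adapted, coordinatewise càdlàg process of configurations $X(t)$ obeying two rules. When $P_j$ rings, the $j$-th entry is duplicated: $X_k(t)=X_{k-1}(t-)$ for $k>j$. Between rings of $P_1,\dots,P_{k-1}$, a finite coordinate $X_k$ satisfies
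$$dX_k=g_k\,dt+dB_k+dK_k-dK_{k-1}.\tag{1.1}$$
Here $K_0=0$, and $K_k$ starts from $0$, is continuous and nondecreasing, and increases only when $X_k=X_{k+1}$. These are the equations of the ranked particles. We write $Z$ or $Z^X$ for the gaps of $X$.

Put $W_a(x)=\sum_ke^{ax_k}$, $\mathcal S_a=\{x:W_a(x)<\infty\}$ and $\mathcal S=\bigcup_{a>0}\mathcal S_a$. For $x\in\mathcal S$, the systems started from the first $n$ particles of $x$ converge to a Markov solution, called *canonical* (Proposition 2.3). The next definition allows all solutions.

**Definition 1.1.** A solution is *stationary* if the joint law of $(Z(t+s))_{s\ge0}$ and of the increments of $X_1$ and the noise after time $t$ does not depend on $t$. The law of $Z(0)$ is then a *fixed point seen from the tip*. If the same holds with $X(t+s)-\lambda(t+s)$ in place of $Z(t+s)$, the law of $X(0)$ is a *fixed point with drift $\lambda$*.

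A finite system gains a particle at each ring of $P_1$, so stationary solutions have infinitely many particles.

### 1.2. Main results.

Let $c(a)=a/2+1/a$ and $\mu(v)=v+\sqrt{v^2-2}$, so that $c(\mu(v))=v$ for $v\ge\sqrt2$.

**Theorem 1.2.** *There exist $v_*\in[\sqrt2,\infty)$ and laws $\pi_v$, $v\ge v_*$, with the following properties.*

1. *Each $\pi_v$ is invariant for the gaps of the canonical solution, and under it $X_1(t)/t\to v$ a.s. The map $v\mapsto\pi_v$ is continuous and stochastically decreasing.*
2. *The fixed points seen from the tip are exactly the mixtures $\int\pi_v\,\rho(dv)$, where $\rho$ is a probability measure on $[v_*,\infty)$.*

**Theorem 1.3.** *Let $v\ge v_*$ and let $X$ be a solution with infinitely many particles. Then $Z(t)$ converges in law to $\pi_v$ if and only if $X_1(t)/t\to v$ in probability.*

*If $X$ is the canonical solution from a deterministic $x\in\mathcal S$, and $N_x(y)=\#\{k:x_k\ge-y\}$, these conditions are equivalent to*
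$$\lim_{y\to\infty}\frac{\log N_x(y)}y=\mu(v)\ \text{ if }v>v_*,\qquad\limsup_{y\to\infty}\frac{\log N_x(y)}y\le\mu(v_*)\ \text{ if }v=v_*.\tag{1.2}$$

**Theorem 1.4.**

1. *For $\lambda>v_*$ there is a random configuration $\Pi_\lambda$ such that the fixed points with drift $\lambda$ are exactly the laws of $\Pi_\lambda+S$, with $S$ real and independent of $\Pi_\lambda$.*
2. *For $\lambda<v_*$ there is no fixed point with drift $\lambda$.*
3. *For $\lambda=v_*$ there is at most one such family of shifts. If $v_*>\sqrt2$, there is none.*

In the *$N$-particle system* there are $N$ particles, and the leftmost is removed at each branching.

**Corollary 1.5.** *From any finite configuration, $Z(t)$ converges in law to $\pi_{v_*}$. If $\pi^N$ is an invariant law for the gaps of the $N$-particle system, then $\pi^N\to\pi_{v_*}$ as $N\to\infty$.*

**Remark 1.** In the free case, $\pi_{\sqrt2}$ is the law of the gaps of the extremal process of [ABBS, ABK]. Corollary 1.5 thus identifies the limit of the stationary $N$-BBM seen from its tip, which to our knowledge is new. The selection principle of Berestycki and Tough [BT] concerns instead the macroscopic profile.

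### 1.3. Heuristic ideas and outline of the proof.

Drive two solutions with the same noise and consider the sequence $D_k$ of differences between their $k$-th particles. Reflection averages neighbouring entries of $D$, and branching duplicates an entry. Both operations preserve unimodality in $k$.

Take one of the solutions to be a *point source*, that is, $n$ particles started at the origin. Then $D$ is unimodal whatever the other solution is. We deduce that, near the tip, the solution whose leader moves faster has the smaller gaps. The leader of a large point source slows down continuously through all speeds above $v_*$. Hence a solution of speed $v$ is squeezed between two point sources whose speeds are close to $v$.

Counting sign changes is a classical idea. It underlies the steepness argument for the F-KPP equation [KPP, Br] and Liggett's coupling of exclusion processes [Li]. Without branching, the monotonicity of gaps and the approximation by finite systems are due to Sarantsev [Sa1, Sa2], and synchronous couplings are central in [BB1, BB2]. Monotonicity of positions is standard for $N$-BBM [Ma].

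### 1.4. Organization of the paper.

Section 2 contains the comparison lemma and the construction of the process. Section 3 locates the leader, and Section 4 constructs fixed points. Theorems 1.2 and 1.3 are proved in Section 5 and Theorem 1.4 in Section 6. Section 7 proves Corollary 1.5 and discusses the case left open.

### 1.5. Notations.

Sequences are compared coordinatewise, and their laws in the corresponding stochastic order. Gap laws converge weakly in the compact space $[0,\infty]^{\mathbb N}$. A solution started from a gap law has its leader at $0$. We write "w.h.p." for "with probability tending to one". A process *has drift at most $h$* if it becomes a local supermartingale after subtracting $\int h\,dt$.

## 2. Preliminaries

### 2.1. Finite systems.

A finite initial configuration has a unique solution, obtained by solving a Skorokhod problem between rings [HR]. Its size is dominated by a Yule process. It has the law of the ranked positions of the labelled system described in Section 1.1 (see [BG, PP]). The labelled system is unique in law, also up to any stopping time, by Girsanov's theorem.

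Reflection terms cancel in symmetric sums. So for smooth $w$, Itô's formula shows that $\sum_kw(t,X_k(t))$ has drift
$$\sum_k\big(w_t+\tfrac12w_{xx}+g_kw_x+b_kw\big)(t,X_k(t)).\tag{2.1}$$

### 2.2. Comparison of two solutions.

A finite sequence is *unimodal* if it is first nondecreasing and then nonincreasing.

**Lemma 2.1.** *Let $Y$ be a finite solution with $n(t)$ particles. Let $X$ be any solution with the same noise and at least as many particles. Put $D_k=Y_k-X_k$ for $k\le n(t)$, and $D^*=\max_kD_k$.*

1. *$D^*$ is nonincreasing in time.*
2. *If $D$ is unimodal at some time, it remains so.*
3. *If $Z^Y\ge Z^X$ at some time, this remains so, and from then on $K^X_k-K^Y_k$ is nondecreasing for $k\le n(t)$.*
4. *If $D(0)$ is unimodal and $D_1(t)<D_1(s)$ for some $s<t$, then $Z^Y(t)\ge Z^X(t)$.*

*Proof.* Note that $D_{k+1}-D_k=Z^X_k-Z^Y_k$. Thus $Z^Y\ge Z^X$ means that $D$ is nonincreasing in $k$.

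A ring of one of $P_1,\dots,P_{n(t)}$ duplicates an entry of $D$. This affects neither $D_1$, $D^*$, unimodality nor monotonicity. The other clocks do not act on $D$.

Between rings, $D$ is continuous and of bounded variation, and $dD_k=dJ_k-dJ_{k-1}$ with $J_k=K_k^Y-K_k^X$. Set $D_{n+1}=-\infty$. Since reflection acts only on a zero gap,
$$dJ_k\ge0\ \text{ on }\{D_{k+1}>D_k\},\qquad dJ_k\le0\ \text{ on }\{D_{k+1}<D_k\}.\tag{2.2}$$
Split time into finitely many Borel sets according to the ordering of $D_1,\dots,D_n$, ties included. Two continuous functions of bounded variation have the same differential on the set where they agree. So on each of these sets, if $[i,l]$ is a *plateau* (a maximal run of equal entries), then
$$dD_k=\frac{dJ_l-dJ_{i-1}}{l-i+1},\qquad i\le k\le l.\tag{2.3}$$
By (2.2) and $J_0=0$, a plateau that is higher than its neighbours does not move up. This proves (1).

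For (2), let
$$H_k=\min\Big(\max_{i\le k}D_i,\ \max_{l\ge k}D_l\Big),\qquad A=\sum_k(H_k-D_k)\ge0.$$
Then $A=0$ exactly when $D$ is unimodal. Work on one of the sets above, and let $i<k<l$ be a maximal interval on which $D_k<H_k$. On this interval $H_k=\min(D_i,D_l)$. One of the indices $i,l$ attaining this minimum lies in a plateau higher than its neighbours, so $dH_k\le0$. Also $\sum_{i<k<l}dD_k=dJ_{l-1}-dJ_i\ge0$ by (2.2). Hence $dA\le0$, which proves (2).

For (3), add a constant entry $D_0>D^*$. Rule (2.2) still holds, since $J_0=0$, so the proof of (2) applies. The longer sequence is unimodal exactly when $D$ is nonincreasing. In that case $dJ_l\le0$ at the right end of each plateau, and (2.3) extends this to every index.

For (4), suppose that $D$ is unimodal but not nonincreasing. Then its first plateau is followed by a higher entry, so $dD_1\ge0$. Thus $D$ must be nonincreasing at some time in $[s,t]$, and (3) applies. ∎

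### 2.3. State space and the infinite system.

Let
$$d_a(x,x')=\sum_k|e^{ax_k}-e^{ax_k'}|,\qquad\Gamma_a=\sum_{k\le m}\big(a|g_k|+|b_k-1|\big).$$

**Lemma 2.2.** *Let $X$ be a finite solution.*

1. *If $X'$ is a finite solution with the same noise, then $d_a(X,X')$ has drift at most $(ac(a)+\Gamma_a)\,d_a(X,X')$.*
2. *Let $F$ be a finite free system with the same $B_k$, whose $k$-th clock shares with $P_k$ a Poisson process of rate $\min(b_k,1)$. Then $d_a(X,F)$ has drift at most $ac(a)\,d_a(X,F)+\Gamma_a(e^{aX_1}+e^{aF_1})$.*

*Proof.* Write $X'$ for the second system in both cases. Put $e_k=e^{aX_k}$, $e_k'=e^{aX_k'}$ and $s_k=\operatorname{sgn}(e_k-e_k')$. When both are finite, $X_k-X'_k$ has bounded variation. Hence between rings $d|e_k-e_k'|=s_k\,d(e_k-e_k')$, with no local time term.

The process $K_k$ contributes $ae_k(s_k-s_{k+1})\,dK_k$. This is nonpositive, because $X_k=X_{k+1}$ implies $s_k\le s_{k+1}$. The same holds for $K_k'$.

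A common ring at rank $k$ adds $|e_k-e_k'|$ to the distance. A ring in $X$ alone moves $X$ by $\sum_{j>k}(e_{j-1}-e_j)=e_k$, and similarly for $X'$. Adding the Itô terms and using $ac(a)=a^2/2+1$ gives both bounds. ∎

**Proposition 2.3.** *For $x\in\mathcal S_a$, the solutions $X^{(n)}$ started from the first $n$ particles of $x$ increase to a solution $X$. It is a Feller process on $(\mathcal S_a,d_a)$, and $\mathbb EW_a(X(t))\le e^{(ac(a)+\Gamma_a)t}W_a(x)$. If $X'$ is any solution with the same noise, then*
$$X(0)\le X'(0)\ \Rightarrow\ X\le X',\qquad Z(0)\ge Z'(0)\ \Rightarrow\ Z\ge Z'.\tag{2.4}$$
*In the second case, if $x$ is infinite, every $K_k'-K_k$ is nondecreasing.*

*Proof.* The sequence increases by Lemma 2.1(1). By Lemma 2.2(1) and the maximal inequality, it is Cauchy for $d_a$, locally uniformly in time, in probability. So the finite coordinates converge locally uniformly, and by (1.1) so do the $K_k^{(n)}$. The limit is therefore a solution.

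Two such limits satisfy $\mathbb Ed_a(X(t),\tilde X(t))\le e^{(ac(a)+\Gamma_a)t}d_a(x,\tilde x)$. This gives the Feller property and transfers the flow property from finite systems. The remaining claims follow from (2.1) and Lemma 2.1 applied to $X^{(n)}$. ∎

### 2.4. The free fixed points.

We use one result on free fixed points. It is stated here after a deterministic translation.

**Proposition 2.4** ([Ka]; [CCSZ, Theorem 1.2, Propositions 7.1 and 7.4])**.** *For $\lambda>\sqrt2$ and $\mu=\mu(\lambda)$, free BBM with drift $-\lambda$ has an invariant point process $\mathcal E^\lambda$ whose intensity is a finite multiple of $e^{-\mu x}dx$. It is a Poisson process of intensity $\mu e^{-\mu x}dx$, decorated by i.i.d. point processes whose rightmost atom is $0$.*

## 3. The position of the leader

In this section we define $v_*$ and prove laws of large numbers for the leader.

Let $U^s$ be the solution started at time $s$ from one particle at the origin, and let $U=U^0$. By Lemma 2.1, every solution satisfies
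$$X_1(t)\ge X_1(s)+U_1^s(t),\qquad Z^X(t)\le Z^{U^s}(t)\qquad(s\le t).\tag{3.1}$$
Taking $s=t-h$ with $h$ large shows that **each gap of any solution is tight as $t\to\infty$**. Moreover, by (1.1), once $X$ has $k$ particles,
$$\sum_{j\le k}\big(X_j(t)-g_jt-B_j(t)\big)\ \text{ is nondecreasing.}\tag{3.2}$$

### 3.1. The minimal speed.

**Lemma 3.1.** *There is a finite constant $v_*=\lim\mathbb EU_1(t)/t$ such that every finite solution satisfies $X_k(t)/t\to v_*$ a.s., for each $k$. Every solution satisfies $\liminf X_1(t)/t\ge v_*$ a.s.*

*Proof.* By (3.1), $U_1^s(t)$ is superadditive. We have $U_1(t)\ge g_1t+B_1(t)$, and $\mathbb EU_1(t)\le Ct$ by Proposition 2.3 and Jensen's inequality. Kingman's theorem and (3.2) give $U_1(t)/t\to v_*$ a.s. The lower bound for general solutions follows from (3.1).

Let $x$ have $n$ particles. At the stopping time when $U$ first has $n$ particles, it dominates a translate of $x$. So the leader started from $x$ has speed exactly $v_*$.

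Fix $k$. For large $R$, the ergodic theorem gives a positive density of integer times $t$ at which $U_1^{t-1}(t)-U_k^{t-1}(t)\le R$. At those times $X_1-X_k\le R$, by (3.1). The ratio of consecutive such times tends to one. So (3.2) yields $\sum_{j\le k}X_j(t)/t\to kv_*$ along all times. ∎

### 3.2. An upper bound.

Put $\bar c(a)=\max(c(a),v_*)$.

**Lemma 3.2.** *Let $\varepsilon>0$. Suppose that $x\in\mathcal S$, $r\in\mathbb R$ and exponents $a_k\ge1$ satisfy*
$$\sum_k\exp\big(a_k(x_k+\bar c(a_k)t-r)\big)\le1.$$
*Then the canonical solution satisfies $\mathbb P(X_1(t)>r+\varepsilon t)\le\eta(t)$, where $\eta(t)\to0$ and $\eta$ does not depend on $x$, $r$ or $(a_k)$.*

*Proof.* We may assume that $x$ is finite. Add $m$ particles at $h=r-v_*t+2\varepsilon t/3$, which exceeds $x_1$. By (2.4) this can only raise the leader.

Run independently a solution $Y$ from the $m$ new particles and free BBMs from the $x_k$. Until a free particle meets $Y_m$, the first $m$ ranks of the union belong to $Y$. Up to that time the union therefore has the law of the enlarged system.

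For a free BBM with positions $\chi_i$, the process $\sum_ie^{a(\chi_i(s)-\bar c(a)s)}$ is a supermartingale. Apply the maximal inequality with $a=a_k$ to the $k$-th family. Since $v_*\le\bar c(a_k)$, the probability that a free particle reaches the line $h+v_*s-\varepsilon t/3$ at some time $s\le t$ is at most $e^{-\varepsilon t/3}$.

By Lemma 3.1, w.h.p. both $Y_1(s)$ and $Y_m(s)$ stay at distance less than $\varepsilon t/3$ from $h+v_*s$ for all $s\le t$. Then no meeting occurs, and the leader ends below $r+\varepsilon t$. ∎

### 3.3. Point sources.

Let $Y^n$ be the solution started from $n$ particles at the origin. Put $\varphi(s)=\sqrt{2s(1+s)}$. A computation gives $\varphi'(s)=c(\varphi(s)/s)$.

**Lemma 3.3.** *We have $v_*\ge\sqrt2$. If $\varphi(s)/s>\mu(v_*)$ and $t\sim s\log n$, then $Y_1^n(t)/\log n\to\varphi(s)$ in probability.*

*Proof.* Fix $u\ge0$ and $\eta>0$, and put $\rho=e^{(1-u^2/2-\eta)h}$. For large $h$ there is a smooth $f$ with bounded derivatives such that $0\le f\le\mathbf 1_{(uh,\infty)}$ and $e^h\mathbb Ef(B_1(h))\ge2\rho$.

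Start $\lceil N\rceil$ particles at $0$, and apply (2.1) to $w(s,x)=e^{h-s}\mathbb Ef(x+B_1(h-s))$. Only the first $m$ ranks contribute to the drift, which is therefore bounded. The martingale part has variance $O(N+1)$. By Chebyshev's inequality, at time $h$ there are at least $\rho N$ particles above $uh$, except with probability at most $C/N$. Iterating with (2.4) gives
$$\mathbb P\big(Y_1^n(jh)<ujh\big)\le C\sum_{i<j}(n\rho^i)^{-1}.\tag{3.3}$$

If $u<\sqrt2$ we can arrange $\rho>1$. The right side is then $O(1/n)$ uniformly in $j$, so $v_*\ge u$ by Lemma 3.1.

If $u<\varphi(s)/s$, choose $\eta$ with $1+s(1-u^2/2-\eta)>0$. Then $n\rho^i\ge n^\delta$ for $ih\le t$ and some $\delta>0$. So (3.3) gives the lower bound, the last incomplete block being handled by (3.2).

For the upper bound, use Lemma 3.2 with $a_k=a=\varphi(s)/s$ and $r=a^{-1}\log n+c(a)t\sim\varphi(s)\log n$. ∎

### 3.4. General initial configurations.

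**Proposition 3.4.** *Let $v\ge v_*$ and $x\in\mathcal S$. The canonical solution satisfies $X_1(t)/t\to v$ in probability if and only if (1.2) holds.*

*Proof.* We use two bounds.

(a) If $a>\mu(v_*)$ and $a>\limsup y^{-1}\log N_x(y)$, then $W_a(x)<\infty$. By Lemma 3.2, $X_1(t)\le(c(a)+\varepsilon)t$ w.h.p.

(b) Suppose that $a>\mu(v_*)$ and $N_x(y)\ge e^{ay}$ along some sequence $y\to\infty$. Then $x$ dominates a point source of $\lceil e^{ay}\rceil$ particles at $-y$. Apply Lemma 3.3 with $s=(a^2/2-1)^{-1}$, for which $\varphi(s)/s=a$. At the times $t=say$ we get, w.h.p.,
$$X_1(t)/t\ge a-1/(sa)-\varepsilon=c(a)-\varepsilon.$$

With Lemma 3.1, these bounds show that (1.2) is sufficient. By (b), speed $v$ also forces $\limsup y^{-1}\log N_x(y)\le\mu:=\mu(v)$.

It remains to exclude, for $v>v_*$, that $N_x(y)\le e^{(1-\delta)\mu y}$ along a sequence $y\to\infty$, for some $\delta\in(0,1)$. For such $y$ and small $\eta>0$, summing over unit intervals and using the monotonicity of $N_x$ gives
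$$\sum_{x_k\ge-y}e^{(\mu-\eta)x_k}\le e^{\eta(1-\delta)y+o(y)},\qquad\sum_{x_k<-y}e^{(\mu+\eta)x_k}\le e^{-\eta y+o(y)}.$$
So Lemma 3.2 applies with
$$r=\max\Big\{c(\mu-\eta)t+\frac{\eta(1-\delta)y}{\mu-\eta},\ \ c(\mu+\eta)t-\frac{\eta y}{\mu+\eta}\Big\}+o(y).$$
Take $t=(1-\delta/2)y/(\mu c'(\mu))$. Both terms in the maximum equal $vt-\eta\delta y/(2\mu)+O(\eta^2y)$. For small $\eta$ this contradicts speed $v$. ∎

## 4. Existence of fixed points for $\lambda>v_*$

We show that the interacting system stays at a tight distance from a stationary free system.

Fix $\lambda>v_*$ and $\mu=\mu(\lambda)$. Let $X$ and $F$ be canonical solutions of the interacting and free systems, coupled as in Lemma 2.2(2). A hat denotes subtraction of $\lambda t$. Put
$$d(t)=d_\lambda(\hat X(t),\hat F(t)),\qquad\kappa=\lambda^2/2-1>0,\qquad\Gamma=\Gamma_\lambda.$$
For finite systems, $d$ has drift at most
$$-\kappa d+\Gamma\big(e^{\lambda\hat X_1}+e^{\lambda\hat F_1}\big)\le(\Gamma-\kappa)d+2\Gamma e^{\lambda\hat F_1}.\tag{4.1}$$
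The expectation bounds drawn from (4.1) below extend to infinite systems by Fatou's lemma, since truncation lowers $d(0)$, $X_1$ and $F_1$. We also note that, for any configurations $x,x'$,
$$\sum_{x_k\le x'_k+1}e^{2\mu x_k}\le e^{2\mu}W_{2\mu}(x'),\qquad\sum_{x_k>x_k'+1}e^{\lambda x_k}\le2d_\lambda(x,x').\tag{4.2}$$

Because $\Gamma$ may exceed $\kappa$, we work with a small fractional moment.

**Lemma 4.1.** *There are $L,C>0$ and $\theta\in(0,\frac12]$ such that, for deterministic initial configurations and $R=W_{2\mu}(F(0))^{\lambda/(2\mu)}$,*
$$\mathbb Ed(L)^\theta\le\tfrac12d(0)^\theta+CR^\theta,\qquad\sup_{t\le L}\mathbb Ed(t)^\theta\le C\big(d(0)^\theta+R^\theta\big).$$

*Proof.* Translate both systems so that $\max\big(d(0),e^{\lambda c(2\mu)L}R\big)=1$. For $t\le L$ we then have $\mathbb EW_{2\mu}(F(t))\le1$, hence $\mathbb Ee^{\lambda\hat F_1(t)}\le e^{-\lambda^2t}$. The second bound in (4.1) gives $\mathbb Ed(t)\le3e^{\Gamma t}$. This proves the second claim. For the first, it suffices to show $\mathbb Ed(L)^\theta\le\frac12$.

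Put $u=\bar c(\lambda)<\lambda$, $\gamma=\min(\kappa,\lambda(\lambda-u))$ and $\varepsilon=\gamma/(4\lambda)$. By (4.2), Lemma 3.2 applies at every $t\le L$, with exponents $2\mu$ and $\lambda$ and with $r=ut+2$. Use it at finitely many evenly spaced times and interpolate by (3.2). It follows that
$$E=\{X_1(t)\le ut+\varepsilon L\text{ for all }t\le L\}$$
has probability at least $1-\eta_L$, where $\eta_L\to0$ uniformly in the normalized initial data.

Apply the first bound in (4.1) to $e^{\kappa t}d(t)$, stopped when $X_1$ first exceeds $ut+\varepsilon L$. For large $L$,
$$\mathbb E[d(L);E]\le(1+2\Gamma L)e^{(\lambda\varepsilon-\gamma)L}\le e^{-\gamma L/2}.$$
Take $\theta=4/(\gamma L)$. By Hölder's inequality,
$$\mathbb Ed(L)^\theta\le e^{-\gamma\theta L/2}+(3e^{\Gamma L})^\theta\eta_L^{1-\theta}\le e^{-2}+3e^{4\Gamma/\gamma}\eta_L^{1/2}.$$
This is at most $\frac12$ for large $L$. ∎

**Proposition 4.2.** *For $\lambda>v_*$, the process $\hat X$ has an invariant law $\nu_\lambda$ on $\mathcal S_{3\mu}$. Its gap law $\pi_\lambda$ is invariant, with a.s. speed $\lambda$. As $\lambda\to\infty$, $\pi_\lambda$ converges to the point mass $\pi_\infty$ at the zero sequence.*

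*Proof.* Start from $X(0)=F(0)=\mathcal E^\lambda$, so that $\hat F$ is stationary. For $0<p<\frac12$ we have $\mathbb EW_{2\mu}(\mathcal E^\lambda)^p<\infty$. Indeed, the atoms below $0$ contribute a finite mean, and for the others we use $(\sum u_i)^p\le\sum u_i^p$. Iterating Lemma 4.1 therefore gives $\sup_t\mathbb Ed(t)^\theta<\infty$. By (4.2), $W_{2\mu}(\hat X(t))$ is tight.

If $\hat X_k(t)<-2y$, then
$$d(t)\ge\big(N_{\hat F(t)}(y)-k\big)\big(e^{-\lambda y}-e^{-2\lambda y}\big).\tag{4.3}$$
Here $N_{\hat F(t)}(y)$ dominates a Poisson variable of mean $e^{\mu y}$, and $\mu>\lambda$. So each $\hat X_k(t)$ is tight from below.

The sets $\{W_{2\mu}\le M,\ x_1\ge-M\}$ are compact in $\mathcal S_{3\mu}$, since $e^{3\mu x_k}\le(M/k)^{3/2}$ on them. Hence the Cesàro averages of the laws of $\hat X(t)$ have a limit point $\nu_\lambda$. It is invariant by the Feller property.

In any stationary solution, $K_1$ is nondecreasing with stationary increments. By the ergodic theorem,
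$$V=\lim_{t\to\infty}X_1(t)/t\in[v_*,\infty]\ \text{ exists a.s., and }\ \mathbb E[X_1(t)-X_1(0)]=t\,\mathbb EV.\tag{4.4}$$
Under $\nu_\lambda$, tightness of $\hat X_1$ forces $V=\lambda$.

As $\lambda\to\infty$, we have $\Gamma=O(\lambda)$, $\kappa\sim\lambda^2/2$ and $\mathbb Ee^{\lambda\hat F_1}\le\mu/(\mu-\lambda)\to2$. So (4.1) bounds $\mathbb Ed(t)$, and hence $\mathbb Ee^{\lambda\hat X_1(t)}$, uniformly in $t$ and in large $\lambda$. For fixed $y>0$ and $k$, this and (4.3) show that $-2y\le\hat X_k(t)\le\hat X_1(t)\le y$ with probability tending to one, uniformly in $t$. Thus $\pi_\lambda\to\pi_\infty$. ∎

For now, fix one choice of $\nu_\lambda$ for each $\lambda>v_*$.

## 5. Proof of Theorems 1.2 and 1.3

### 5.1. Comparison with point sources.

For $w>v_*$, put $s_w=(\mu(w)^2/2-1)^{-1}$. Given $t$, let $Y$ be the point source with $\lceil e^{t/s_w}\rceil$ particles, and write $Z^{w,t}=Z^Y(t)$. By Lemma 3.3, for $\theta$ near $1$,
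$$Y_1(\theta t)/t\to\varphi_w(\theta):=\varphi(\theta s_w)/s_w\ \text{ in probability},\qquad\varphi_w'(1)=w.\tag{5.1}$$

Let $X$ be any infinite solution with the same noise. Then $D_k(0)=-X_k(0)$ is nondecreasing in $k$, so $D$ is unimodal at all times.

**Lemma 5.1.**

1. *If $X_1(t)-X_1(s)>Y_1(t)-Y_1(s)$ for some $s<t$, then $Z^X(t)\le Z^{w,t}$.*
2. *If $D_1(t')-D_1(t)>X_1(t)-X_k(t)$ for some $t'>t$, then $Z_j^X(t)\ge Z_j^{w,t}$ for all $j\le k$.*

*Proof.* The first claim is Lemma 2.1(4). For the second, Lemma 2.1(1) gives
$$D^*(t)\ge D_1(t')>D_1(t)+X_1(t)-X_k(t)\ge\max_{j\le k}D_j(t).$$
So the maximum of $D(t)$ is attained beyond rank $k$. By unimodality, $D_1(t)\le\dots\le D_{k+1}(t)$. ∎

**Lemma 5.2.** *Suppose that $X_1(t)/t\to V$ in probability. If $V>w$ a.s., then $Z^X(t)\le Z^{w,t}$ w.h.p. If $V<w$ a.s., then for each $j$ we have $Z_j^X(t)\ge Z_j^{w,t}$ w.h.p.*

*Proof.* Consider the windows $[(1-\delta)t,t]$ and $[t,(1+\delta)t]$. On $\{V<\infty\}$, the average speed of $X_1$ over each window tends to $V$. By (5.1), that of $Y_1$ has a limit which tends to $w$ as $\delta\to0$.

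If $V>w$, apply Lemma 5.1(1) with $s=(1-\delta)t$, or with $s=0$ on $\{V=\infty\}$. If $V<w$, apply Lemma 5.1(2) with $t'=(1+\delta)t$. There the left side grows linearly in $t$, while the right side is tight. In both cases let $t\to\infty$ and then $\delta\to0$. ∎

### 5.2. The family $(\pi_v)$.

**Lemma 5.3.** *Let $\pi\le\pi'$ be invariant gap laws of the canonical solution with the same constant finite speed. Then $\pi=\pi'$.*

*Proof.* Couple the solutions with $Z(0)\le Z'(0)$ and the same noise. By Proposition 2.3, $Z\le Z'$ and each $J_k=K_k-K_k'$ is nondecreasing. Since $J_1=X_1-X_1'$ has mean zero by (4.4), $J_1\equiv0$.

Suppose that $J_{k-1}\equiv J_k\equiv0$. Between rings of $P_1,\dots,P_k$ we then have $d(Z_k'-Z_k)=dJ_{k+1}\ge0$. Consider the event that $Z_k'(0)>Z_k(0)$ and none of these clocks rings in $[0,1]$. On it $Z_k'>0$ throughout $[0,1]$, so $K_k(1)=K_k'(1)=0$. Therefore
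$$0\le Z_k(1)\le Z_k(0)+g_k-g_{k+1}+B_k(1)-B_{k+1}(1).$$
The Brownian motions are independent of this event and of $Z(0)$, so the event has probability zero.

Thus $Z_k(0)=Z_k'(0)$ a.s. At later times $Z_k$ and $Z'_k$ are ordered and equal in law, hence equal. This gives $J_{k+1}\equiv0$, and we conclude by induction. ∎

Apply Lemma 5.2 to the stationary solutions of Proposition 4.2. Every limit point $\varrho$ of the law of $Z^{w,t}$ satisfies
$$\pi_{w''}\le\varrho\le\pi_{w'}\qquad\text{for }v_*<w'<w<w''.\tag{5.2}$$
In particular, $\pi_v$ is decreasing in $v$. So it has right limits $\pi_{v+}$ for $v\ge v_*$ and left limits $\pi_{v-}$ for $v>v_*$. By (3.1), the law of $Z^U(t)$ decreases in $t$ to a limit $\pi^U$, and $\pi^U\ge\pi_{v_*+}$.

View gap laws as laws of configurations with leader at $0$, so that larger gaps mean lower configurations. In each of these limits the configurations are stochastically dominated by those of some fixed $\pi_w$. The convergence therefore holds for the metric $d_{3\mu(w)}$. By the Feller property the limits are invariant, and in particular they have infinitely many particles.

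By (2.4), larger initial gaps give a smaller speed. Together with Lemma 3.1, this shows that $\pi_{v\pm}$ have speed $v$ and that $\pi^U$ has speed $v_*$. Lemma 5.3 now gives
$$\pi_{v+}=\pi_v=\pi_{v-}\quad(v>v_*),\qquad\pi_{v_*+}=\pi^U=:\pi_{v_*}.$$
This proves Theorem 1.2(1). By (5.2), $Z^{w,t}$ converges in law to $\pi_w$.

**Proposition 5.4.** *Let $X$ be an infinite solution with $X_1(t)/t\to V$ in probability, where $v_*\le v_1\le V\le v_2\le\infty$. Then every limit point $\varrho$ of the law of $Z(t)$ satisfies $\pi_{v_2}\le\varrho\le\pi_{v_1}$.*

*Proof.* Lemma 5.2 gives $\varrho\ge\pi_w$ for $w>v_2$, and $\varrho\le\pi_w$ for $v_*<w<v_1$. By (3.1), also $\varrho\le\pi^U=\pi_{v_*}$. Conclude by the continuity of $v\mapsto\pi_v$ on $[v_*,\infty]$. ∎

This proof uses only the path equations and the law of the noise. It does not use that $X$ is adapted.

### 5.3. Conclusion.

*Proof of Theorem 1.2(2).* Mixtures of the $\pi_v$ are fixed points. Conversely, let $X$ be a stationary solution, with speed $V$ as in (4.4). Let $I$ be an interval with endpoints $v_1\le v_2$ in $[v_*,\infty]$ and with $\mathbb P(V\in I)>0$.

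The event $\{V\in I\}$ is shift-invariant, so conditioning on it preserves stationarity. The conditional law of the noise is shift-invariant and absolutely continuous with respect to its original, ergodic law. It is therefore unchanged. Proposition 5.4 shows that the conditional law of $Z(0)$ lies between $\pi_{v_2}$ and $\pi_{v_1}$.

On $\{V=\infty\}$ this would give $X_1\equiv X_2$. That is impossible, because $X_1-X_2$ has nonzero quadratic variation by (1.1). So $V<\infty$ a.s.

Now partition $[v_*,\infty)$ into short intervals and use the continuity of $\pi_v$. We obtain $\mathbb Ef(Z(0))=\mathbb E\,\pi_V(f)$ for every continuous increasing $f$ on $[0,\infty]^{\mathbb N}$. These functions determine the law. ∎

*Proof of Theorem 1.3.* Speed $v$ implies convergence to $\pi_v$ by Proposition 5.4, and Proposition 3.4 gives the equivalence with (1.2). It remains to show that convergence in law of $Z(t)$ to $\pi_v$ implies speed $v$.

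If $u<u'$, every coupling $(z,z')$ of $\pi_u$ and $\pi_{u'}$ has $\mathbb P(z\le z')=0$. Indeed, by (2.4), $z\le z'$ would make the speed from $z$ at least the speed from $z'$.

Let $w>v$. The order is a closed relation, so $\mathbb P(Z(t)\le Z^{w,t})\to0$. By Lemma 5.1(1), w.h.p.
$$X_1(t)-X_1(s)\le Y_1(t)-Y_1(s)\qquad\text{for all }s<t.\tag{5.3}$$

Next let $v_*<w<v$. By compactness of the set of couplings,
$$\lim_{k\to\infty}\limsup_{t\to\infty}\mathbb P\big(Z_j(t)\ge Z_j^{w,t}\text{ for all }j\le k\big)=0.$$
Lemma 5.1(2) and the tightness of the gaps then give $D_1((1+\delta)t)-D_1(t)\le\varepsilon t$ w.h.p., for all $\delta,\varepsilon>0$.

Combine these bounds with (5.1). For each $\varepsilon>0$ there is $\delta>0$ such that, w.h.p., the average speed of $X_1$ on $[t,(1+\delta)t]$ is at most $v+\varepsilon$, and at least $v-\varepsilon$ if $v>v_*$. Also, (5.3) with $s=0$ and Lemma 3.1 keep $X_1(t)/t$ in a fixed bounded interval w.h.p.

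Add the increments between the times $t(1+\delta)^{-i}$, $0\le i\le M$, and let $t\to\infty$ and then $M\to\infty$. This gives $X_1(t)/t\to v$. When $v=v_*$, the lower bound comes from Lemma 3.1. ∎

## 6. Proof of Theorem 1.4

### 6.1. Uniqueness up to a shift.

Let $X$ realize a fixed point with drift $\lambda$. Then $V=\lambda$, so $\lambda\ge v_*$, which proves part (2). By Section 5.3, the gap law is $\pi_\lambda$.

Let $X'$ be the canonical solution from $X(0)$, with the same noise. By (2.4), $X'\le X$ and $Z'\ge Z$. Both gap laws equal $\pi_\lambda$, so $Z'=Z$. By (4.4), $X_1-X_1'$ has mean zero, so $X'=X$. Thus the fixed points are the invariant laws of the Feller process $\hat X=X-\lambda t$ on $\mathcal S_{3\mu(\lambda+1)}$.

If one exists, as it does for $\lambda>v_*$, ergodic decomposition gives an ergodic one, $\nu$. Let $\nu'$ be any other. The two have the same gap law, so they can be coupled as $x$ and $x+S$. Under the same noise the difference remains $S$.

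A Cesàro limit of the laws of $(\hat X(t),S)$ gives an invariant coupling with $x\sim\nu$ and $x+S\sim\nu'$. Given any event $\{S\in I\}$ of positive probability, the law of $x$ is invariant and absolutely continuous with respect to $\nu$. It therefore equals $\nu$, so $S$ is independent of $x$.

Conversely, independent shifts of $\nu$ are invariant. This proves part (1) and the first claim of part (3).

### 6.2. The critical drift when $v_*>\sqrt2$.

**Lemma 6.1.** *If $v_*>\sqrt2$, then $W_{\sqrt2}<\infty$ a.s. under $\pi_{v_*}$.*

*Proof.* Put $a=\sqrt2$ and $R(t)=W_a(X(t))e^{-aX_1(t)}$. Choose $L$ with $a\,\mathbb EU_1(L)>2L$. Start from a finite $x$ with $x_1=0$. For $t\le L$,
$$\mathbb Ee^{aX_1(t)}\le\big(\mathbb EW_{2a}(X(t))\big)^{1/2}\le C\,R(0)^{1/2}.$$
So (2.1) gives $\mathbb EW_a(X(L))\le e^{2L}R(0)+CR(0)^{1/2}$. By (3.1) and Hölder's inequality,
$$\mathbb ER(L)^\theta\le\big(e^{2L}R(0)+CR(0)^{1/2}\big)^\theta\Big(\mathbb Ee^{-a\theta U_1(L)/(1-\theta)}\Big)^{1-\theta}.$$
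As $\theta\to0$, the last factor is $\exp(-\theta a\,\mathbb EU_1(L)+o(\theta))$. Hence, for small $\theta$, $\mathbb ER(L)^\theta\le\rho R(0)^\theta+C$ with $\rho<1$. Iterate from a single particle and apply Fatou's lemma. ∎

Suppose now that $v_*>\sqrt2$ and that $\nu$ is an ergodic fixed point with drift $v_*$. Let $A_\delta$ be the event that the time-averaged empirical law of $X_1(t)-v_*t-\delta$ converges to the law of $x_1$ under $\nu$. These events are disjoint for different $\delta$. By the ergodic theorem and Lemma 6.1, there is an infinite configuration $x$ with $W_{\sqrt2}(x)<\infty$ and $\mathbb P_x(A_0)=1$.

For a finite system, $A_0$ has probability zero. To see this, condition on the clocks, so that only finitely many $B_k$ are used before time $1$. Adding $\delta\min(t,1)$ to each of these gives an equivalent law of the noise, and translates the solution by $\delta$ after time $1$. So $\mathbb P(A_0)>0$ would imply $\mathbb P(A_\delta)>0$ for uncountably many disjoint events.

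Now let $m\le n<n'$. As in Lemma 3.2, couple $X^{(n')}$ with the union of $X^{(n)}$ and independent free BBMs from $x_{n+1},\dots,x_{n'}$. The leaders of $X^{(n)}$ and $X^{(n')}$ agree forever unless a free particle meets $X_m^{(n)}$. Since $X_m^{(n)}\ge X_m^{(m)}$, for every $r$ a meeting has probability at most
$$\mathbb P\Big(\inf_t\big(X_m^{(m)}(t)-\sqrt2t\big)\le-r\Big)+e^{\sqrt2r}\sum_{k>n}e^{\sqrt2x_k}.$$
The total variation distance is lower semicontinuous, so this also bounds the distance between the laws of the paths $X_1^{(n)}$ and $X_1$. Let $n\to\infty$ and then $r\to\infty$. By Lemma 3.1 and $v_*>\sqrt2$, the bound tends to zero. Thus $\mathbb P_x(A_0)=0$, a contradiction. This completes the proof of Theorem 1.4. ∎

## 7. Some additional remarks

### 7.1. Selection of the minimal fixed point.

*Proof of Corollary 1.5.* Extend a finite configuration by adding infinitely many particles at unit spacing. The extension has smaller gaps and satisfies (1.2) with $v=v_*$. The gaps of the finite system lie between those of the extended system and those of $U$. Both converge in law to $\pi_{v_*}$, which proves the first claim.

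The proof of Lemma 2.1 uses only the equations for the first $n(t)$ coordinates of $X$. Deleting the last entry of $D$ preserves monotonicity in $k$. So part (3) of that lemma remains valid when either system is subject to selection, as long as $X$ has at least as many particles as $Y$.

Run the $N$-particle system from $\pi^N$. Its gaps dominate those of the system without selection started from the same particles. Letting $t\to\infty$ gives $\pi^N\ge\pi_{v_*}$.

Its gaps at time $h$ are also at most $Z^U(h)$, on the event that $U(h)$ has at most $N$ particles. Letting $N\to\infty$ and then $h\to\infty$ shows that every limit point of $\pi^N$ is at most $\pi_{v_*}$. ∎

### 7.2. Pulled and pushed fronts.

Both regimes of Theorem 1.4 occur. By (3.2), $v_*\ge\max_k(g_1+\dots+g_k)/k$, so a strong enough advantage for the leaders gives a *pushed* front, with $v_*>\sqrt2$. If $g_k\le0$ and $b_k\le1$ for all $k$, then (2.1) gives $\mathbb EW_{\sqrt2}(U(t))\le e^{2t}$. The front is then *pulled*, with $v_*=\sqrt2$.

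In the pushed case, the growth rate of $N_x(y)$ is $\mu(v)>\mu(v_*)>\sqrt2$ under $\pi_v$ for $v>v_*$, by Theorem 1.3. Under $\pi_{v_*}$ it is at most $\sqrt2$, by Lemma 6.1. The growth rate therefore jumps at $v_*$, although $v\mapsto\pi_v$ is continuous.

One case of Theorem 1.4 is left open. When $v_*=\sqrt2$, we prove that a fixed point with drift $\sqrt2$ is unique up to shifts, but we do not decide whether it exists. It does in the free case [ABK, CGS1]. Theorems 1.2 and 1.3 have no such exception.

## References

[ABBS] E. Aïdékon, J. Berestycki, É. Brunet, Z. Shi. Branching Brownian motion seen from its tip. *Probab. Theory Related Fields* 157 (2013).

[ABK] L.-P. Arguin, A. Bovier, N. Kistler. The extremal process of branching Brownian motion. *Probab. Theory Related Fields* 157 (2013).

[BB1] S. Banerjee, A. Budhiraja. Domains of attraction of invariant distributions of the infinite Atlas model. *Ann. Probab.* 50 (2022).

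[BB2] S. Banerjee, A. Budhiraja. Extremal invariant distributions of infinite Brownian particle systems with rank dependent drifts. *Probab. Theory Related Fields* 190 (2024).

[BG] A. Banner, R. Ghomrasni. Local times of ranked continuous semimartingales. *Stochastic Process. Appl.* 118 (2008).

[Br] M. Bramson. Convergence of solutions of the Kolmogorov equation to travelling waves. *Mem. Amer. Math. Soc.* 44 (1983).

[BT] J. Berestycki, O. Tough. Selection principle for the $N$-BBM. Preprint (2024).

[CCSZ] X. Chen, A. Chowdhury, A. Shekhar, S. Zhu. Locally finite fixed points of branching Brownian motion. arXiv:2608.23202.

[CGS1] X. Chen, C. Garban, A. Shekhar. The fixed points of branching Brownian motion. *Probab. Theory Related Fields* 185 (2023).

[CGS2] X. Chen, C. Garban, A. Shekhar. Domain of attraction of the fixed points of branching Brownian motion. *Ann. Appl. Probab.* 34 (2024).

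[GS] P. Groisman, N. Soprano-Loto. Rank dependent branching-selection particle systems. arXiv:2008.09460.

[HR] J. M. Harrison, M. Reiman. Reflected Brownian motion on an orthant. *Ann. Probab.* 9 (1981).

[Ka] Z. Kabluchko. Persistence and equilibria of branching populations with exponential intensity. *J. Appl. Probab.* 49 (2012).

[KPP] A. Kolmogorov, I. Petrovskii, N. Piskunov. Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique. *Moscow Univ. Bull. Math.* 1 (1937).

[Li] T. Liggett. Coupling the simple exclusion process. *Ann. Probab.* 4 (1976).

[Ma] P. Maillard. Speed and fluctuations of $N$-particle branching Brownian motion with spatial selection. *Probab. Theory Related Fields* 166 (2016).

[Me] J. Mercer. Branching Brownian motion with rank-based selection and reaction-diffusion equations. arXiv:2605.04860.

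[PP] S. Pal, J. Pitman. One-dimensional Brownian particle systems with rank-dependent drifts. *Ann. Appl. Probab.* 18 (2008).

[RA] A. Ruzmaikina, M. Aizenman. Characterization of invariant measures at the leading edge for competing particle systems. *Ann. Probab.* 33 (2005).

[Sa1] A. Sarantsev. Infinite systems of competing Brownian particles. *Ann. Inst. Henri Poincaré Probab. Stat.* 53 (2017).

[Sa2] A. Sarantsev. Comparison techniques for competing Brownian particles. *J. Theoret. Probab.* 32 (2019).

[ST] A. Sarantsev, L.-C. Tsai. Stationary gap distributions for infinite systems of competing Brownian particles. *Electron. J. Probab.* 22 (2017).
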